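\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\Br}{\mathrm{Br}}

\title[Purely quasi-monomial actions: a short proof]
{Rationality of three-dimensional purely quasi-monomial actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite subgroup $G$ of $GL_3(\bZ)$ act on $K(x_1,x_2,x_3)$ by purely quasi-monomial $k$-automorphisms, where $\mathrm{char}\,k\neq 2$, and suppose that the action on $K$ is not faithful. Hoshi and Kitayama decided the $k$-rationality of the fixed field in all but six cases. We give a short proof of their result by showing that the fixed field is isomorphic to that of a linear action. The main step is to solve a single cubic equation, in four ways, for an invariant in which it is linear. No rationality theorem for algebraic tori or for monomial actions is used. The proof also covers the six remaining cases, in which the fixed field turns out to be $k$-rational. An application to decomposable lattices of rank five follows.
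\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $k$ is a field with $\mathrm{char}\,k\neq 2$. A finitely generated extension of $k$ is {\it $k$-rational} if it is purely transcendental, and {\it $k$-unirational} if it is contained in a $k$-rational field. We write $(a,b)_k\in\Br(k)$ for the norm residue symbol of degree two. It vanishes exactly when $X^2-aY^2=b$ has a solution in $k$. We study the following actions.

\begin{definition}[cf.\ {\cite[Definition 1.1]{HKK14}}]\label{def}
Let $G$ be a finite subgroup of $GL_n(\bZ)$ which acts on a field $K$ with $K^G=k$. The {\it purely quasi-monomial} action of $G$ on $K(x_1,\ldots,x_n)$ is the extension of this action given by
\[
g(x_j)=\prod_{i=1}^n x_i^{g_{ij}}\qquad (g=[g_{ij}]\in G).
\]
We denote by $H$ the kernel of the action on $K$, so that $G/H=\mathrm{Gal}(K/k)$.
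\end{definition}

\medskip
{\it Algebraic torus case.}

If $H=1$, the fixed field is the function field of an algebraic $k$-torus. Voskresenskii \cite{Vos67} proved its rationality for $n=2$. For $n=3$, Kunyavskii \cite{Kun87} showed that rationality fails for exactly $15$ of the $73$ conjugacy classes of finite subgroups of $GL_3(\bZ)$.

\medskip
{\it Monomial action case.}

If $H=G$, the action is called {\it purely monomial}, and the fixed field is written $k(M)^G$, where $M$ is the $G$-lattice of exponents. It is $k$-rational for $n=3$ by \cite{HK92,HK94,HR08}. Monomial actions with coefficients are treated in \cite{Sal00,HKY11}. We need the next result only for an application.

\begin{theorem}[Hajja \cite{Haj87}; Hoshi, Kang, Kitayama {\cite[Theorem 1.16]{HKK14}}]\label{thknown}
Let $G$ be a finite group and $M$ a $G$-lattice. If $M$ has rank $2$, or if $M$ has rank $4$ and is a direct sum of two non-zero $G$-lattices, then $k(M)^G$ is $k$-rational.
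\end{theorem}

\medskip
{\it Quasi-monomial action case.}

For arbitrary $H$, the case $n=2$ was settled in \cite{HKK14}. Hoshi and Kitayama \cite{HKi20} treated $n=3$, $H\neq1$, and stated the answer in terms of crystal systems. Only two systems need to be singled out. The group $G$ belongs to the {\it $4$th} if it is a $2$-group of exponent $4$, and to the {\it $7$th} if it is irreducible over $\bQ$. Let $I$ be the identity matrix and put
\[
\sigma=\begin{bmatrix}0&-1&0\\1&0&0\\0&0&1\end{bmatrix},\qquad
\lambda=\begin{bmatrix}-1&0&0\\0&1&0\\0&0&-1\end{bmatrix}.
\]
Our purpose is to give a short proof of the following two theorems.

\begin{theorem}[Hoshi, Kitayama {\cite[Theorem 1.15]{HKi20}}]\label{thmain1}
Let $G\leq GL_3(\bZ)$ act as in Definition \ref{def} with $H\neq 1$, and suppose that $G$ is not in the $7$th crystal system.\\
{\rm (1)} If $G$ is not in the $4$th crystal system, then $K(x_1,x_2,x_3)^G$ is $k$-rational.\\
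{\rm (2)} If $G$ is in the $4$th crystal system, a conjugation in $GL_3(\bQ)$ identifies it with one of the eight groups
\[
\langle\pm\sigma\rangle,\quad \langle\sigma,-I\rangle,\quad
\langle\pm\sigma,\pm\lambda\rangle,\quad \langle\sigma,\lambda,-I\rangle.
\]
The fixed field is $k$-rational if $H$ is neither $\langle\sigma^2\rangle$ nor $\langle\sigma^2,-I\rangle$. For these two subgroups $H$, put $K_0=K^{G\cap\langle -I\rangle}$.

{\rm (i)} If $G=\langle\pm\sigma\rangle$ or $\langle\sigma,-I\rangle$, write $K_0=k(\sqrt a)$. The fixed field is $k$-rational if and only if $(a,-1)_k=0$.

{\rm (ii)} If $G=\langle\pm\sigma,\pm\lambda\rangle$ or $\langle\sigma,\lambda,-I\rangle$, write $K_0=k(\sqrt a,\sqrt b)$, where $\pm\sigma$ negates $\sqrt a$ and fixes $\sqrt b$, while $\pm\lambda$ fixes $\sqrt a$ and negates $\sqrt b$. The fixed field is $k$-rational if and only if $(a,-b)_k=0$.

Whenever the fixed field is not $k$-rational, it is not $k$-unirational, $\Br(k)\neq0$, and $k$ is infinite.
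\end{theorem}

\begin{theorem}[The $7$th crystal system]\label{thmain2}
Let $G\leq GL_3(\bZ)$ act as in Definition \ref{def} with $H\neq1$. If $G$ is in the $7$th crystal system, then $K(x_1,x_2,x_3)^G$ is $k$-rational.
\end{theorem}

Theorem \ref{thmain2} is stronger than \cite[Theorem 1.16]{HKi20}, which excludes six pairs $(G,H)$. In the notation of that paper they are $G=G_{7,j,3}$ $(j=2,3,5)$ with $H\simeq\cC_2\times\cC_2$ or $\cA_4$. Apart from the partial results in \cite[Proposition 1.17]{HKi20}, we know of no earlier solution of these cases.

For the six pairs, the theorem of Hoshi and Kitayama gives explicit formulas for the action of $G/H$. Our proof of rationality does not use them, but we derive them afterwards so that their whole statement is recovered.

\begin{proposition}[Hoshi, Kitayama {\cite[Theorem 1.16 (2)]{HKi20}}]\label{prop1}
Let $\cS_4$ permute $x_0=1/(x_1x_2x_3),x_1,x_2,x_3$, and let $-I$ invert them. Let $V$ be the normal four-group of $\cS_4$, and put $\gamma=(1\,2\,3)$, $\beta=(0\,3)$.\\
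{\rm (i)} $k(x_1,x_2,x_3)^V=k(u_1,u_2,u_3)$, where $\gamma:u_1\mapsto u_2\mapsto u_3\mapsto u_1$, the element $\beta$ fixes $u_1$ and exchanges $u_2,u_3$, and
\[
-I: u_i\mapsto \frac{u_j+u_l-u_i}{u_ju_l}\qquad(\{i,j,l\}=\{1,2,3\}).
\]
{\rm (ii)} $k(x_1,x_2,x_3)^{\cA_4}=k(s_1,s_2,s_3)$, where $\beta$ negates $s_1$ and fixes $s_2,s_3$, and, with $D=1+3s_1^2$,
\[
-I: s_1\mapsto -s_1,\quad s_2\mapsto \frac{D}{s_2},\quad
s_3\mapsto\frac{2(1+5s_1^2+2s_1^4)s_2-Ds_2^2-D^2}{s_2s_3}.
\]
\end{proposition}

As an application, the three exceptions in \cite[Theorem 1.18]{HKi20} can be removed.

\begin{theorem}\label{thmain3}
Let $G$ be a finite group and $M=M_1\oplus M_2$ a faithful $G$-lattice, where the $G$-lattices $M_1$ and $M_2$ have ranks $3$ and $2$. If $M_2$ is not faithful, then $k(M)^G$ is $k$-rational.
\end{theorem}

The proof in \cite{HKi20} runs through the $73$ classes and their normal subgroups. It combines many changes of variables with the rationality theorems of \cite{Vos67,Kun87,Sal00,HKY11,HKK14}. We show instead that, when $H\neq1$, the action can be replaced by a linear one. Most of the work concerns one lattice, whose field has generators subject to
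\[
z_0(1+z_0^2-z_1^2-z_2^2-z_3^2)+2z_1z_2z_3=0.
\]
The group $H$ will contain one of four groups of sign changes of the $z_i$, and in each case the equation becomes linear in one of the invariants. Theorems \ref{thmain1} and \ref{thmain2} then need only the list of the four maximal finite subgroups of $GL_3(\bZ)$, Hilbert's Theorem 90, and basic facts on curves of genus zero.

Several ingredients come from earlier work. The reduction to the maximal groups follows Kunyavskii \cite{Kun87}; see also Cheltsov, Tschinkel and Zhang \cite[Section 5]{CTZ23}. Over $\bC$ the equation above defines the Segre cubic. Its relation to tori, and linearization by projection from a fixed node, both appear in \cite{CTZ23}. The substitution $(x-1)/(x+1)$ is the classical Cayley transform, used often in \cite{HKi20}; comparing a torus with a linear action is the theme of \cite{LPR06}. Lemma \ref{lemL2} is a shortened form of \cite[Subsection 5.1]{HKi20}, which rests on the conjugacy classes move of Kitayama \cite{Kit11}. Case 2 of Section \ref{seP1} is an elementary counterpart of a theorem of B\"ohning, von Bothmer and Tschinkel \cite{BBT23}, which linearizes the product of the sextic del Pezzo surface with $\bP^1$.

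Section \ref{seN} fixes notation and puts $(G,H)$ into a standard position. Section \ref{sepre} contains the rationality lemmas and the passage to a linear action. Theorems \ref{thmain1} and \ref{thmain2} are proved in Sections \ref{seP1} and \ref{seP2}. The last two sections, on which nothing else depends, prove Proposition \ref{prop1} and Theorem \ref{thmain3}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{seN}

For a lattice $L$, let $K(L)$ be the field of fractions of its group algebra, with monomials $x^m$ $(m\in L)$. An isomorphism $\bZ^3\simeq L$ identifies $G$ with a subgroup of $\mathrm{Aut}(L)$, and $K(x_1,x_2,x_3)^G$ with $K(L)^G$. If $L\subset\bQ^3$, this replaces $G$ by a $\bQ$-conjugate. Indices $i,j,l$ appearing together satisfy $\{i,j,l\}=\{1,2,3\}$.

Let $W$ be the group of the $48$ signed permutation matrices of size $3$. For $g\in W$, let $|g|$ be the underlying permutation matrix and $\chi(g)$ the product of the non-zero entries. The kernel of $\chi$ acts as the full symmetric group on the vectors
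\[
\omega_0=\tfrac12(1,1,1),\quad \omega_1=\tfrac12(1,-1,-1),\quad
\omega_2=\tfrac12(-1,1,-1),\quad \omega_3=\tfrac12(-1,-1,1),
\]
whose sum is $0$. We denote this kernel by $\cS_4$ and its alternating subgroup by $\cA_4$. Thus $W=\cS_4\times\langle-I\rangle$, and the four-group $V$ consists of the diagonal matrices in $\cS_4$. Put
\[
R=\{\pm|g| : g\in W\},\qquad
P=\langle\sigma,\lambda,-I\rangle,\qquad
Z=\{\pm I,\pm\sigma^2\}.
\]
The group $P$ is the centralizer in $W$ of $\sigma^2=\mathrm{diag}(-1,-1,1)$. It is a Sylow $2$-subgroup of $W$, its center is $Z$, and its elements of order $4$ form the coset $\sigma Z$.

The following lattices are stable under $W$:
\[
L_1=\bZ^3,\qquad L_2=\{m\in\bZ^3: m_1+m_2+m_3\in2\bZ\},\qquad L_3=\bZ^3+\bZ\omega_0 .
\]
The bases $(\omega_0-\omega_i)_{i=1,2,3}$ of $L_2$ and $(\omega_i)_{i=1,2,3}$ of $L_3$ show that
\begin{equation}\label{eqR}
L_1\simeq L_2\simeq L_3\quad\text{as $R$-lattices}.
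\end{equation}
The hexagonal lattice $A=\{m\in\bZ^3:m_1+m_2+m_3=0\}$ is stable under $R$.

\begin{theorem}[see {\cite[Table 1]{BBNWZ78}, \cite[Section 5]{CTZ23}}]\label{thmax}
Up to conjugacy, the maximal finite subgroups of $GL_3(\bZ)$ are given by $W$ acting on $L_1$, $L_2$ or $L_3$, and by $R\times\{\pm1\}$ acting on $A\oplus\bZ$.
\end{theorem}

\begin{lemma}\label{lempos}
Let $G\leq GL_3(\bZ)$ be finite and let $H\neq1$ be a normal subgroup. Then $\bZ^3$ can be identified with a lattice $L$ so that one of the following holds:\\
{\rm (a)} $G\leq R$ and $L=L_1$;\\
{\rm (b)} $G\leq R\times\{\pm1\}$ and $L=A\oplus\bZ$;\\
{\rm (c)} $G\leq P$, and either $L=L_1$, or $L=L_3$ and $H\cap Z\neq1$;\\
{\rm (d)} $\cA_4\leq G\leq W$, $L\in\{L_1,L_2,L_3\}$, and either $H=\langle-I\rangle$ or $V\leq H$.\\
Case {\rm (d)} occurs exactly when $G$ is in the $7$th crystal system.
\end{lemma}

\begin{proof}
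The last assertion holds because $\cA_4$ is irreducible over $\bQ$ and the groups in (a)--(c) are not. By Theorem \ref{thmax}, we may assume that $G\leq W$ and $L\in\{L_1,L_2,L_3\}$.

Suppose that $3$ divides $|G|$. After conjugation in $W$, the group $G$ contains the $3$-cycles fixing $\omega_0$. If the projection of $G$ to $\cS_4$ fixes $\omega_0$, then $G\leq R$, and (\ref{eqR}) gives (a). Otherwise the projection contains $\cA_4$. So does $G$, since $\cA_4$ is generated by its squares. If $H\neq\langle-I\rangle$, then $H$ does not centralize $\cA_4$. Hence $H\cap\cA_4\supset[H,\cA_4]$ is a non-trivial normal subgroup of $\cA_4$, and it contains $V$. This is (d).

Suppose that $G$ is a $2$-group. We may assume that $G\leq P$ and $L\in\{L_2,L_3\}$. Choose an involution $\nu\in H$ which is central in $G$. The matrix
\[
\phi=\begin{bmatrix}1&1&0\\1&-1&0\\0&0&2\end{bmatrix}
\]
maps $L_3$ onto $L_2$, normalizes $P$ and centralizes $Z$. Conjugation by $\phi$ or $\phi^{-1}$ makes every non-diagonal involution of $P$ diagonal. Applying $\phi^{\pm1}$ if necessary, we may therefore assume that $\nu$ is diagonal. If $\nu\notin Z$, a permutation of the coordinates turns $\nu$ into $\pm\sigma^2$. The group $G$ then again lies in $P$, because it centralizes $\nu$. Finally, if $L=L_2$, we apply $\phi^{-1}$. This gives (c).
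\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sepre}

\subsection{Reduction to lower degree}

\begin{theorem}[Hilbert 90, see {\cite[Lemma 2.3.8]{GS06}}]\label{th90}
Let $F/F_0$ be a finite Galois extension with group $\Gamma$. Every $F$-vector space with a semilinear action of $\Gamma$ has a basis of invariant vectors. In particular, if the action on $F$ extends to a rational function field $F(y_1,\ldots,y_n)$ and preserves $\sum Fy_i$, then the fixed field is $F_0$-rational.
\end{theorem}

\begin{lemma}\label{lemcurve}
Let a finite group $G$ act on a rational function field $F(r)$ and preserve $F$. Let $G_0$ be the kernel of the action on $F$. Let $\Sigma\subset F\cup\{\infty\}$ be a non-empty finite $G$-stable set of places. If $|\Sigma|$ is odd, or if $G_0$ is transitive on $\Sigma$, then $F(r)^G$ is $F^G$-rational.
\end{lemma}

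\begin{proof}
By Theorem \ref{th90} we have $F\otimes_{F^G}F(r)^G=F(r)^{G_0}$, and this field is $F$-rational by L\"uroth's theorem. So $F(r)^G$ is the function field of a smooth projective curve $C$ of genus $0$ over $F^G$, with $C_F=\bP^1_F/G_0$. The push-forward of $\Sigma$ is a Galois-invariant divisor of degree $|\Sigma|$ on $C_F$. If $G_0$ is transitive, it is supported on a single invariant $F$-point. In both cases $C$ has a divisor of odd degree. The canonical divisor has degree $-2$, so there is a divisor of degree $1$, and $C\simeq\bP^1$ by Riemann--Roch.
\end{proof}

Taking $\Sigma=\{\infty\}$ or $\{1\}$ gives a well-known fact.

\begin{corollary}[cf.\ {\cite{Miy71}, \cite[Theorem 3.1]{AHK00}}]\label{coraff}
If $g(r)\in F^\times r+F$ for all $g\in G$, or if $g(r)=r^{\pm1}$ for all $g\in G$, then $F(r)^G$ is $F^G$-rational.
\end{corollary}

We say that a matrix $[g_{ij}]$ acts {\it linearly} on $y_1,y_2,y_3$ if $y_j\mapsto\sum_i g_{ij}y_i$.

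\begin{lemma}\label{lemR}
Let a finite group $G$ act on $K$ with $K^G=k$, and linearly on variables $y_1,y_2,y_3$ through any homomorphism $G\to R$. Then $K(y_1,y_2,y_3)^G$ is $k$-rational.
\end{lemma}

\begin{proof}
Put $d=y_2-y_3$ and $r=(y_1-y_3)/d$. The group $G$ preserves $K(r)$ and permutes the places $0,1,\infty$. Hence $K(r)^G$ is $k$-rational by Lemma \ref{lemcurve}. Since $g(d)\in K(r)^\times d$ and $g(y_3)\in\pm y_3+K(r,d)$, two applications of Corollary \ref{coraff} finish the proof.
\end{proof}

\subsection{Explicit transcendental bases}

We let $W$ act on the fields $k(L_i)$, trivially on $k$. We have
\[
k(L_1)=k(v_1,v_2,v_3),\qquad v_i=\frac{x_i-1}{x_i+1}.
\]
Inverting $x_i$ negates $v_i$, so $W$ acts linearly on $v_1,v_2,v_3$.

For $L_3$ we apply the same transform to four monomials instead of three. Put $\xi_j=(x^{\omega_j}-1)/(x^{\omega_j}+1)$ for $0\leq j\leq 3$, and define $z_0,\ldots,z_3$ by
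\begin{equation}\label{eqz}
\begin{aligned}
\xi_0&=z_0+z_1+z_2+z_3,&\qquad \xi_1&=z_0+z_1-z_2-z_3,\\
\xi_2&=z_0-z_1+z_2-z_3,& \xi_3&=z_0-z_1-z_2+z_3.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemcubic}
The elements $z_0,\ldots,z_3$ are non-zero, generate $k(L_3)$, and satisfy
\begin{equation}\label{eqcubic}
z_0(1+z_0^2-z_1^2-z_2^2-z_3^2)+2z_1z_2z_3=0.
\end{equation}
Each $g\in W$ acts linearly on $z_1,z_2,z_3$, and $g(z_0)=\chi(g)z_0$.
\end{lemma}

\begin{proof}
The $\xi_j$ generate $k(L_3)$, since $x^{\omega_j}=(1+\xi_j)/(1-\xi_j)$. They are linearly independent over $k$, since only $\xi_j$ has a pole along $x^{\omega_j}=-1$. So no $z_i$ is zero.

The relation $\sum\omega_j=0$ reads $\prod(1+\xi_j)=\prod(1-\xi_j)$. In elementary symmetric functions this is $e_1(\xi)+e_3(\xi)=0$. Now (\ref{eqcubic}) follows from
\[
e_1(\xi)=4z_0,\qquad e_3(\xi)=4z_0^3-4z_0(z_1^2+z_2^2+z_3^2)+8z_1z_2z_3.
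\]
The group $\cS_4$ permutes the $\xi_j$ as it permutes the $\omega_j$, and the coefficient vector of $(z_1,z_2,z_3)$ in $\xi_j$ is $2\omega_j$. This gives the action of $\cS_4$. Finally, $-I$ negates every $\xi_j$, hence every $z_i$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lemL3}
For each group $N$ below, $k(L_1)^N=k(y_1,y_2,y_3)$ and $k(L_3)^N=k(t_1,t_2,t_3)$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
N&y_1,y_2,y_3&t_1,t_2,t_3&w\\ \hline
\langle-I\rangle& y_i=v_jv_l & t_i=z_i/z_0 & z_0^2\\
V& y_i=v_jv_l/v_i & t_i=z_jz_l/z_i-z_0 & z_0\\
\langle\sigma^2\rangle& v_1/v_2,\ \ v_1v_2v_3,\ \ v_3 & z_1/z_2,\ \ z_0,\ \ z_3 & z_2^2\\
\langle-\sigma^2\rangle& v_1,\ \ v_2,\ \ v_1v_2v_3^2 & z_1,\ \ z_2,\ \ z_3/z_0 & z_0^2
\end{array}
\]
The isomorphism $t_i\mapsto y_i$ is $W$-equivariant in the first two rows and $P$-equivariant in the last two. In the first two rows, $g\in W$ acts linearly on both triples through the matrix
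\begin{equation}\label{eqpi}
\pi(g)=\chi(g)\,g\in\cS_4\quad(N=\langle-I\rangle),\qquad
\pi(g)=\chi(g)\,|g|\in R\quad(N=V).
\end{equation}
\end{lemma}

\begin{proof}
The group $N$ acts on the $v_i$ and on the $z_i$ by sign changes, so both fixed fields are generated by the invariant Laurent monomials. Hence $k(L_1)^N=k(y_1,y_2,y_3)$ and $k(L_3)^N=k(t_1,t_2,t_3,w)$, with $w$ as in the last column. In the four rows, (\ref{eqcubic}) becomes respectively
\begin{align*}
(t_1^2+t_2^2+t_3^2-2t_1t_2t_3-1)\,w&=1,\\
(1+t_1t_2+t_2t_3+t_3t_1)\,w&=-2t_1t_2t_3,\\
(t_2+t_1^2t_2-2t_1t_3)\,w&=t_2(1+t_2^2-t_3^2),\\
(t_3^2-1)\,w&=1-t_1^2-t_2^2+2t_1t_2t_3.
\end{align*}
For the second equation, substitute $z_i^2=(t_j+w)(t_l+w)$ and $z_1z_2z_3=\prod_i(t_i+w)$; the terms in $w^3$ and $w^2$ cancel. The other three are immediate.

Each equation has the form $f_1(t)w=f_0(t)$ with coprime polynomials $f_0,f_1$. If $f_1(t)$ were $0$, then $f_0(t)$ would be $0$ too, and $k(t_1,t_2,t_3,w)$ would have transcendence degree at most $2$. Therefore $w\in k(t_1,t_2,t_3)$.

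For the equivariance, note that $z_0,z_1,z_2,z_3$ transform under $W$ exactly as $v_1v_2v_3,v_1,v_2,v_3$ do. In the first two rows this gives (\ref{eqpi}), on writing $y_i=v_1v_2v_3/v_i$ and $y_i=v_1v_2v_3/v_i^2$ respectively. In the last two rows it shows that $P$ acts on both triples by the same formulas, because $P$ fixes $v_3^2$.
\end{proof}

The second row is the one that settles the six remaining cases. Geometrically, the quotient of the cubic (\ref{eqcubic}) by $V$ is birational to another cubic, in the coordinates $z_0$ and $z_jz_l/z_i$. That cubic has a $W$-fixed singular point at infinity, and $(t_1,t_2,t_3)$ is the projection from it.

\subsection{Change of lattice}

\begin{lemma}\label{lemL2}
For $N=\langle-I\rangle$ and $N=V$ there is a $W$-equivariant $k$-isomorphism $k(L_2)^N\simeq k(L_1)^N$.
\end{lemma}

\begin{proof}
Let $y_i$ and $\pi$ be as in Lemma \ref{lemL3}. There is a $\pi(W)$-equivariant isomorphism $\psi:k(L_2)\to k(L_1)$. For the group $R$ this follows from (\ref{eqR}). For $\cS_4$, write $x^{\omega_i-\omega_j}=X_i/X_j$, so that $k(L_2)$ is the field of degree $0$ functions in four variables $X_0,\ldots,X_3$ permuted by $\cS_4$. Define $\zeta_0,\ldots,\zeta_3$ from the $X_j$ as the $z_i$ were defined from the $\xi_j$ in (\ref{eqz}), and put $\psi(\zeta_i/\zeta_0)=v_i$.

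Next, $k(L_2)=k(L_1)^{\langle\rho\rangle}$, where $\rho:x_i\mapsto-x_i$ $(i=1,2,3)$ commutes with $W$. The involution $\rho$ inverts each $v_i$, hence each $y_i$. So the isomorphism
\[
\theta:k(L_1)^N\to k(L_1),\qquad y_i\mapsto v_i,
\]
satisfies $\theta\rho=\rho\theta$ and $\theta g=\pi(g)\theta$ for $g\in W$. In particular it maps $k(L_2)^N$ onto $k(L_2)$. The required isomorphism is $\theta^{-1}\psi\theta$.
\end{proof}

\begin{theorem}\label{thlin}
In cases {\rm (c)} and {\rm (d)} of Lemma \ref{lempos}, the field $K(L)^G$ is $k$-isomorphic to $K(L_1)^G=K(v_1,v_2,v_3)^G$.
\end{theorem}

\begin{proof}
We may assume that $L\neq L_1$. In case (c), let $N$ be a subgroup of order $2$ of $H\cap Z$. In case (d), let $N\leq H$ be $\langle-I\rangle$ or $V$. Lemmas \ref{lemL3} and \ref{lemL2} give a $G$-equivariant isomorphism $k(L)^N\simeq k(L_1)^N$. Since $N$ acts trivially on $K$, we get a $G$-equivariant isomorphism
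\[
K(L)^N=K\otimes_k k(L)^N\simeq K\otimes_k k(L_1)^N=K(L_1)^N.
\]
Now take $G$-invariants.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain1}}\label{seP1}

We are in case (a), (b) or (c) of Lemma \ref{lempos}. Elements of order $4$ occur only in (c).

\medskip
Case 1: $G\leq R$ and $L=L_1$.

The field $K(L)^G=K(v_1,v_2,v_3)^G$ is $k$-rational by Lemma \ref{lemR}.

\medskip
Case 2: $G\leq R\times\{\pm1\}$ and $L=A\oplus\bZ$.

Let $G$ act on $L_1$ through the projection $G\to R$. The field $K(A)$ consists of the functions of degree $0$ in $K(L_1)=K(x_1,x_2,x_3)$. The function
\[
y=\frac{x_1x_2+x_2x_3+x_3x_1}{x_1+x_2+x_3}
\]
is homogeneous of degree $1$, so $K(L_1)=K(A)(y)$. It is symmetric, and $-I$ sends it to $1/y$. By Corollary \ref{coraff}, both $K(L_1)^G$ and $K(A\oplus\bZ)^G$ are rational function fields in one variable over $K(A)^G$. The first is $k$-rational by Lemma \ref{lemR}, hence so is the second.

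\medskip
Case 3: $G\leq P$.

If $G$ has an element of order $4$, then $G/\langle\sigma^2\rangle$ is a subgroup of $P/\langle\sigma^2\rangle\simeq\cC_2^3$ containing the class of $\sigma$ or of $-\sigma$. This gives the eight groups of the theorem.

By Theorem \ref{thlin}, we may take $L=L_1$. Put $r=v_1/v_2$. For $g\in G$ we have $g(v_2)\in\{\pm v_2,\pm rv_2\}$ and $g(v_3)=\pm v_3$. By Corollary \ref{coraff}, $K(L_1)^G$ is rational over $K(r)^G$. The group $Z$ fixes $r$, and the other three cosets of $Z$ in $P$ act by
\[
\sigma Z: r\mapsto-1/r,\qquad \lambda Z:r\mapsto-r,\qquad \sigma\lambda Z:r\mapsto1/r.
\]

(i) Suppose that $G$ has no element of order $4$. Then $G$ does not meet $\sigma Z$, so it meets at most one of $\lambda Z$ and $\sigma\lambda Z$. It therefore fixes the place $0$ or the place $1$, and Lemma \ref{lemcurve} gives rationality. Together with Cases 1 and 2, this proves part (1).

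(ii) Suppose that $H\not\leq Z$. The sets $\{0,\infty\}$ and $\{1,-1\}$ are $G$-stable, and $H$ is transitive on at least one of them. Lemma \ref{lemcurve} again gives rationality.

(iii) Suppose that $H=\langle-I\rangle$ or $\langle-\sigma^2\rangle$. Then $K(L_1)^H=K(y_1,y_2,y_3)$ as in Lemma \ref{lemL3}, and $G/H=\mathrm{Gal}(K/k)$ permutes the $y_i$ up to sign. Theorem \ref{th90} gives rationality.

(iv) In the remaining case $G$ has an element of order $4$, and $H=\langle\sigma^2\rangle$ or $Z$. Then $K(r)^{G\cap Z}=K_0(r)$ and $\mathrm{Gal}(K_0/k)=G/(G\cap Z)$. Thus $K_0$ has the form stated in the theorem; we put $b=1$ if $[K_0:k]=2$. Let $r_0=\sqrt b\,r$. The elements of $G\cap\lambda Z$ fix $\sqrt a$ and $r_0$. Hence $K(r)^G$ is the fixed field of $k(\sqrt a)(r_0)$ under
\[
\sqrt a\mapsto-\sqrt a,\qquad r_0\mapsto -b/r_0.
\]
Writing $r_0=X+\sqrt a\,Y$ with $X,Y$ invariant, we obtain
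\[
K(r)^G=k(X,Y),\qquad X^2-aY^2=-b.
\]
If $(a,-b)_k=0$, this conic has a $k$-point, so $K(r)^G$ and $K(L_1)^G$ are $k$-rational. If $(a,-b)_k\neq0$, then $\Br(k)\neq0$, so $k$ is infinite. An embedding of $k(X,Y)$ in a $k$-rational field would give a $k$-point of the conic by specialization. Hence $K(L_1)^G$ is not $k$-unirational.

Finally, the criterion does not depend on the conjugation used to place $G$ in $P$. Indeed, $\sigma^2$ is the square of every element of order $4$ in $G$, and $k(\sqrt b)$ is the subfield of $K_0$ fixed by these elements. Up to squares, another conjugation can therefore only replace $a$ by $ab$, and $(ab,-b)_k=(a,-b)_k$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain2}}\label{seP2}

We are in case (d) of Lemma \ref{lempos}. By Theorem \ref{thlin}, we may take $L=L_1$. We use the generators $y_i$ of Lemma \ref{lemL3}.

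\medskip
Case 1: $H=\langle-I\rangle$.

We have $K(L_1)^H=K(y_1,y_2,y_3)$, and $G/H=\mathrm{Gal}(K/k)$ acts linearly on the $y_i$. The fixed field is $k$-rational by Theorem \ref{th90}.

\medskip
Case 2: $V\leq H$.

We have $K(L_1)^V=K(y_1,y_2,y_3)$, and $G$ acts linearly on the $y_i$ through $\pi:G\to R$. The fixed field is $k$-rational by Lemma \ref{lemR}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop1}}\label{seP3}

Identifying $x_j$ with $x^{\omega_j}$, we see that the action is that of $W$ on $k(L_3)$. A prime will denote the image under $-I$.

\medskip
{\it Proof of {\rm (i)}.}
By Lemma \ref{lemL3}, $k(L_3)^V=k(t_1,t_2,t_3)$, where $t_i'=-t_i$ and $\gamma:t_1\mapsto t_2\mapsto t_3\mapsto t_1$. After a cyclic renumbering, $\beta$ fixes $t_1$ and exchanges $t_2,t_3$. Put
\[
m_i=\tfrac12(1+t_jt_l-t_it_j-t_it_l),\qquad u_i=\frac{1+t_i}{m_i}-1.
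\]
Then $\beta$ and $\gamma$ permute the $u_i$ as required. From $m_i+m_j=1-t_it_j$ we get $u_iu_j'+u_i'u_j=2$ for $i\neq j$. These three linear equations give $u_i'=(u_j+u_l-u_i)/(u_ju_l)$. Since $t_i=(u_i-u_i')/(2+u_i+u_i')$, the $u_i$ generate $k(L_3)^V$.

\medskip
{\it Proof of {\rm (ii)}.}
We use a variant of Masuda's generators \cite{Mas55}. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $u_i$. Put $d_1=u_2-u_3$, $d_2=u_3-u_1$, $d_3=u_1-u_2$, and
\begin{gather*}
\Delta=d_1d_2d_3,\qquad q=e_1^2-3e_2,\qquad p=e_1^3-4e_1e_2+9e_3,\\
h=p/q,\qquad n=e_1/h,\qquad s_1=\Delta/p,\qquad c=s_1^2,\qquad D=1+3c.
\end{gather*}
The discriminant formula $4q^3=(3p-e_1q)^2+27\Delta^2$ reads $4q=h^2((3-n)^2+27c)$. Solving the definitions of $q$ and $p$ for $e_2$ and $e_3$ over $\bQ$, we get
\begin{equation}\label{eqe}
4e_2=h^2(n^2+2n-3D),\qquad 4e_3=h^3\bigl(n^2-2(1+2c)n+D\bigr).
\end{equation}
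After clearing powers of $p$ and $q$, these are identities in $\bZ[u_1,u_2,u_3]$, so they hold over $k$. Hence
\[
k(L_3)^{\cA_4}=k(e_1,e_2,e_3,\Delta)=k(s_1,n,h)=k(s_1,s_2,s_3),
\]
where
\[
s_2=2-\frac{(1-c)n}{D},\qquad s_3=\frac{2(1-c)}{hs_2}.
\]
Clearly $\beta$ negates $s_1$ and fixes $s_2,s_3$.

By (i), $u_i'=u_i(e_1-2u_i)/e_3$ and $d_i'=-d_i(e_1-2u_i)/e_3$. Consequently
\[
e_3e_1'=4e_2-e_1^2,\qquad e_3e_3'=1-\frac{p}{e_3},\qquad
\frac{\Delta'}{e_3'}=-\frac{\Delta}{e_3},\qquad e_3^2qq'=p^2+3\Delta^2.
\]
The last equality is Lagrange's identity for the vectors $(d_i)$ and $(d_i')$, because $\sum d_i^2=2q$, $\sum d_id_i'=-2p/e_3$ and $d_id_j'-d_jd_i'=\pm2\Delta/e_3$. The second shows that $-I$ fixes $p/e_3$. It follows that $s_1'=-s_1$ and $hh'=(e_3-p)/(De_3)$. By (\ref{eqe}), $e_3-p=-Dh^3s_2$. Therefore
\[
h'=-\frac{h^2s_2}{e_3},\qquad n'=\frac{3D-2n}{s_2},\qquad s_2s_2'=4-3(1-c)=D.
\]
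Finally, substituting $(1-c)n=D(2-s_2)$ in (\ref{eqe}) gives
\[
s_3s_3'=-\frac{4(1-c)^2e_3}{Dh^3s_2}=\frac{2(1+5c+2c^2)s_2-Ds_2^2-D^2}{s_2},
\]
as required. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain3}}\label{seP4}

Let $N_i$ be the kernel of the action of $G$ on $M_i$. Put $K=k(M_2)^{N_1}$ and $k'=k(M_2)^G$. Then $k(M)^G=K(M_1)^{G/N_1}$, and the action of $G/N_1$ is purely quasi-monomial over $k'$. Its kernel on $K$ contains the image of $N_2$, which is non-trivial because $N_2\neq1$ and $N_1\cap N_2=1$.

The field $k'$ is $k$-rational by Theorem \ref{thknown}. By Sections \ref{seP1} and \ref{seP2}, $k(M)^G$ is $k'$-rational except possibly in case (c) of Lemma \ref{lempos}. In that case Theorem \ref{thlin} gives $k(M)^G\simeq k(M_2\oplus L_1)^G$, where $G$ acts on $L_1=\bZ^2\oplus\bZ$ through $P$. By Corollary \ref{coraff}, this field is rational over $k(M_2\oplus\bZ^2)^G$, which is $k$-rational by Theorem \ref{thknown}. \qed

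%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
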